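\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}[thm]{Assumption}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ext}[1]{\lVert #1 \rVert}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\app}{app}
\DeclareMathOperator{\lam}{lam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fold}{fold}
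\DeclareMathOperator{\unfold}{unfold}

\begin{document}

\title[Reflexive $\omega$-cpos are complete]
      {Reflexive $\omega$-cpos are Complete for the Untyped Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Using a presheaf of term algebras over a powerset frame, we construct a
  pointed $\omega$-cpo that is isomorphic to the space of all its
  $\omega$-continuous self-maps and whose equational theory is exactly
  $\lambda\beta\eta$. We also construct a reflexive pointed $\omega$-cpo whose
  theory is exactly $\lambda\beta$. This gives a positive answer, for
  $\omega$-cpos, to the completeness problem of Honsell and Ronchi Della Rocca.
  Earlier complete models either weaken $\omega$-continuity or are not required
  to represent every continuous function. The construction is carried out in
  ZFC, and it still works if joins of directed sets up to any prescribed
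  cardinality have to exist and be preserved. The models are complete for
  positive universal sentences as well.
\end{abstract}

\maketitle

\section{Introduction}

The denotational semantics of the untyped $\lambda$-calculus began with Scott's
construction of a complete lattice isomorphic to its own space of continuous
functions~\cite{Sco72}. More generally, terms can be interpreted in any
\emph{reflexive} complete partial order (cpo), that is, one which has its
continuous function space as a retract. Such models are also called
\emph{continuously complete}, since all their continuous self-maps are
represented by elements. Convertible terms have the same denotation, but the
familiar models identify many other terms too.

The \emph{completeness problem} asks whether this can be avoided: is there a
reflexive cpo whose theory is precisely $\lambda\beta$ or $\lambda\beta\eta$?
Honsell dates the question to 1983. It appeared in print in his paper with
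Ronchi Della Rocca~\cite{HR92}, and it is Problem~22 of the TLCA
list~\cite{Hon07}. The word ``cpo'' has two standard meanings, according as one
asks for joins of increasing sequences or of arbitrary directed sets, and the
problem has been studied under both.

For increasing sequences, the closest results are the following. Di
Gianantonio, Honsell and Plotkin~\cite{DHP95} proved that there is a least
theory among those of the extensional $\omega$-continuous models. They also
found a model with theory $\lambda\beta\eta$, after replacing
$\omega$-continuity by $\omega_1$-continuity, under which joins of increasing
sequences need not be preserved. Honsell and Plotkin~\cite{HP09} kept
$\omega$-continuity and proved completeness, even for positive universal
sentences, of the order-extensional pointed $\omega$-cpo models. In that class
a continuous function need not be represented. For directed sets, there are
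negative answers for graph models~\cite{BS08}, for effective
models~\cite{BMS09} and for extensional reflexive Scott domains~\cite{CS09}.
Under either reading, a theorem of Selinger~\cite{Sel03} shows that the closed
terms of a complete model must form an antichain.

In this paper we solve the problem for $\omega$-cpos, with neither of the two
relaxations above. In fact, for each infinite cardinal $\theta$ we find complete
models in the category of pointed posets with joins of directed sets of size at
most $\theta$ and maps preserving those joins. The bound $\theta$ is arbitrary,
but we do need one: our models are not directed complete
(Remark~\ref{rem:scope}), and we make no claim about that reading of the problem.

Our strategy has a parallel in the coalgebraic geometric logic of Bezhanishvili, de
Groot and Venema~\cite{BGV22}. They start from a semantics in sets, whose
operations are natural transformations. They lift it to frames, \emph{force it
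to preserve directed joins by passing to a quotient}, and use the continuity so
obtained to build from syntax a solution of a recursive equation, in which a
truth lemma holds. We take similar steps with term algebras in the place of
coalgebras, and with $\lambda$-abstraction in the role of the continuous
modality. None of their theorems is needed, and our quotient is of a different
kind: it is a reduced product.

The difficulty is that abstraction has to recognise whether a function acts like
a term. This is a condition on infinitely many arguments, and testing it
directly is not continuous. We therefore give every element an \emph{extent},
which is a subset of a fixed set $K$. Whether a monotone function preserves
extents can be read off from the singletons, one at a time, and this test is
continuous. Wherever the function passes the test, it is a natural
transformation, and we arrange that all natural transformations are definable.

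\medskip\noindent
The paper establishes the following.
\begin{itemize}
\item In Section~\ref{sec:terms} we show that operations on finitely presented
  term algebras which are compatible with adding names and equations are given
  by terms.
\item Section~\ref{sec:lift} lifts these algebras to a presheaf on the frame of
  subsets of $K$. The presheaf turns directed unions of size at most $\theta$
  into limits, and its natural endomorphisms are still definable.
\item In Section~\ref{sec:lax} we turn the presheaf into a cpo with continuous
  application and abstraction, in which the $\beta$-law holds as an inequality.
\item Section~\ref{sec:complete} extends this cpo to a reflexive one and proves
  the main result, Theorem~\ref{thm:main}: for every $\theta$ there are a
  reflexive model with theory $\lambda\beta$ and an extensional one with theory
  $\lambda\beta\eta$.
\end{itemize}
Some remaining questions are collected at the end.

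\section{Preliminaries}

We recall the notions from domain theory and the $\lambda$-calculus that we use.

\begin{asm}
  Throughout the paper, $\theta$ is an infinite cardinal and $\tau$ is either
  $\beta$ or $\beta\eta$. A set is \emph{small} if its cardinality is at most
  $\theta$. Directed sets are nonempty.
\end{asm}

\subsection{Complete partial orders}

A \emph{$\theta$-cpo} is a poset with a least element in which every small
directed subset has a join. A map between $\theta$-cpos is \emph{continuous} if
it preserves these joins. The resulting category $\cat{Cpo}_\theta$ is cartesian
closed. Its exponential $[A \to B]$ consists of all continuous maps, with the
order and the small directed joins computed pointwise. Every countable directed
set has a cofinal increasing sequence, so $\cat{Cpo}_\omega$ is the usual
category of pointed $\omega$-cpos and $\omega$-continuous maps. Raising $\theta$
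strengthens both completeness and continuity; in particular, the case
$\theta = \omega_1$ is not the $\omega_1$-continuity of~\cite{DHP95}.

A \emph{projection pair} $(i,p) : A \lhd B$ consists of continuous maps
$i : A \to B$ and $p : B \to A$ with $pi = \id$ and $ip \leq \id$. We use the
standard inverse limit construction~\cite{Sco72,SP82}. It does not depend on
$\theta$, because joins in the limit are computed coordinatewise.

\begin{fact}\label{fact:limit}
  Let $(i_n,p_n) : D_n \lhd D_{n+1}$, for $n \in \omega$, be projection pairs.
  Then
  \[
    D = \Big\{ d \in \prod_n D_n \Bigm| p_n(d_{n+1}) = d_n
        \text{ for all } n \Big\}
  \]
  is a $\theta$-cpo. The coordinate maps $\pi_n$ belong to projection pairs
  $(\iota_n,\pi_n) : D_n \lhd D$ such that $\iota_{n+1} i_n = \iota_n$ and
  $p_n \pi_{n+1} = \pi_n$, and the increasing sequence $(\iota_n\pi_n)_n$ has
  join $\id_D$.
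\end{fact}

\subsection{The \texorpdfstring{$\lambda$}{lambda}-calculus and its models}

Our reference for the $\lambda$-calculus is~\cite{Bar84}. Terms without constants
are called \emph{pure}, and $M =_\tau N$ means that $M$ and $N$ are
$\tau$-convertible.

\begin{defi}
  A \emph{lax model} is a $\theta$-cpo $L$ with continuous maps
  \[
    \app : L \to [L \to L], \qquad \lam : [L \to L] \to L
  \]
  such that $\app \circ \lam \leq \id$. It is \emph{reflexive} if
  $\app \circ \lam = \id$, and \emph{extensional} if $\lam \circ \app = \id$. We
  write $l \cdot m$ for $\app(l)(m)$. Given an environment $\rho$, pure terms are
  interpreted by
  \[
    \sem{x}_\rho = \rho(x), \qquad
    \sem{MN}_\rho = \sem{M}_\rho \cdot \sem{N}_\rho, \qquad
    \sem{\lambda x.M}_\rho = \lam\big(l \mapsto \sem{M}_{\rho[x:=l]}\big).
  \]
\end{defi}

By cartesian closure the interpretation is well defined and continuous in the
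environment. A reflexive $\theta$-cpo validates $\beta$-conversion, and an
extensional reflexive one validates $\beta\eta$-conversion
\cite[Chapter~5]{Bar84}. Its \emph{theory} is the set of equations between pure
terms that hold under all environments. Weakening the $\beta$-law to an
inequality is familiar from models of reduction~\cite{Plo94,Sel03}.

\section{Term algebras and compatible families}\label{sec:terms}

We begin with a semantics in sets. It is a variation, indexed by a poset, of
Scott's representation of a term model as a reflexive presheaf~\cite{Sco80}.
Kripke and sheaf representations of typed calculi are given
in~\cite{MM91,Awo00}.

\subsection{Finitely presented term algebras}

Add to the language two disjoint countably infinite sets of constants: the
\emph{parameters} $a_1,a_2,\ldots$ and the \emph{names}, denoted by $c,c'$. In
this section an \emph{equation} is a pair of closed terms of the extended
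language. We fix a bijection between $\omega$ and the set of equations, and use
it to view subsets of $\omega$ as sets of equations. We write
$\Gamma \vdash M = N$ for derivability in $\lambda\tau$, including the rule
$\xi$, with the members of $\Gamma$ as additional axioms.

\begin{defi}
  For finite $\Gamma \subseteq \omega$, let $\T\Gamma$ be the set of closed terms
  all of whose names occur in $\Gamma$, modulo provable equality from $\Gamma$.
  For infinite $\Gamma \subseteq \omega$, let $\T\Gamma$ be a singleton. If
  $\Gamma \subseteq \Delta$, we denote the evident map $\T\Gamma \to \T\Delta$ by
  $t \mapsto t|\Delta$.
\end{defi}

Thus $\T$ is a covariant functor from the subsets of $\omega$ to nonempty
countable sets. Parameters are always available, and a name $c$ can be made
available by adding the equation $c = c$. The set $\Gamma$ may be inconsistent.

A pure term $M$ with free variables among $x_1,\ldots,x_n$ defines an operation
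$M(t_1,\ldots,t_n)$ on each $\T\Gamma$ by substitution, and these \emph{term
operations} commute with the maps $t \mapsto t|\Delta$. Application $t \cdot u$
is one of them. Call $t$ \emph{functional} if $t = (\lambda y.xy)(t)$. Then
\begin{equation}\label{eq:beta}
  (\lambda y.N)(\vec t\,) \text{ is functional} \qquad\text{and}\qquad
  (\lambda y.N)(\vec t\,) \cdot u = N(\vec t,u).
\end{equation}
If $\tau = \beta\eta$, then every element is functional.

\begin{lem}\label{lem:names}
  Let $\Gamma$ be finite, let $c$ be a name not occurring in $\Gamma$, and put
  $\Gamma_c = \Gamma \cup \{c = c\}$.
  \begin{enumerate}
  \item If $t,t' \in \T\Gamma$ are functional and
    $(t|\Gamma_c) \cdot c = (t'|\Gamma_c) \cdot c$, then $t = t'$.
  \item If the names of the closed term $N$ occur in $\Gamma$, then
    $\T\Gamma \to \T(\Gamma_c \cup \{c = N\})$ is injective.
  \end{enumerate}
\end{lem}
\begin{proof}
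  For (1), let $P$ and $P'$ represent $t$ and $t'$. In a derivation of
  $Pc = P'c$ from $\Gamma_c$, replace $c$ by a variable $y$ that is not used in
  it. This gives $\Gamma \vdash Py = P'y$, hence
  $\Gamma \vdash \lambda y.Py = \lambda y.P'y$. As $t$ and $t'$ are functional,
  they are equal.

  For (2), take a derivation from $\Gamma_c \cup \{c = N\}$ of an equation
  without $c$, and replace $c$ by $N$. The conclusion and the members of $\Gamma$
  are unchanged, and both new axioms become $N = N$.
\end{proof}

\subsection{Compatible families}

\begin{defi}
  Let $\Gamma$ be finite. A \emph{compatible family over $\Gamma$} consists of
  functions $\phi_\Delta : \T\Delta \to \T\Delta$, one for each finite
  $\Delta \supseteq \Gamma$, such that
  $\phi_\Delta(u)|\Delta' = \phi_{\Delta'}(u|\Delta')$ whenever
  $\Delta \subseteq \Delta'$.
\end{defi}

Such a family is determined by its value at a fresh name.

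\begin{prop}\label{prop:compatible}
  For every compatible family $\phi$ over $\Gamma$ there is a unique functional
  $t \in \T\Gamma$ such that $\phi_\Delta(u) = (t|\Delta) \cdot u$ for all finite
  $\Delta \supseteq \Gamma$ and all $u \in \T\Delta$.
\end{prop}
\begin{proof}
  Let $c$ be a name not in $\Gamma$. Represent $\phi_{\Gamma_c}(c)$ by a term
  $P[y:=c]$, where $c$ does not occur in $P$, and let $t_c \in \T\Gamma$ be the
  class of $\lambda y.P$. Then $t_c$ is functional and
  $\phi_{\Gamma_c}(c) = (t_c|\Gamma_c) \cdot c$.

  Suppose that $c$ does not occur in the finite set $\Delta \supseteq \Gamma$.
  Let $N$ represent $u \in \T\Delta$ and put
  $\Delta' = \Delta_c \cup \{c = N\}$. Since $u|\Delta'$ is the class of $c$, we
  have
  \[
    \phi_\Delta(u)|\Delta' = \phi_{\Delta'}(c) = \phi_{\Gamma_c}(c)|\Delta'
      = (t_c|\Delta') \cdot c = \big((t_c|\Delta) \cdot u\big)|\Delta'.
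  \]
  Lemma~\ref{lem:names}(2) yields $\phi_\Delta(u) = (t_c|\Delta) \cdot u$.

  If $c'$ is another name not in $\Gamma$, apply this with
  $\Delta = \Gamma_{c'}$ and $u = c'$. By Lemma~\ref{lem:names}(1) we get
  $t_{c'} = t_c$. Every finite $\Delta$ omits some name, so this common value is
  as required. Uniqueness also follows from Lemma~\ref{lem:names}(1).
\end{proof}

\section{Lifting term algebras to a frame}\label{sec:lift}

We would like to index the term algebras by a powerset, so that smaller sets
impose more equations and small directed unions become limits. Sending
$X \subseteq \omega$ to $\T(\omega \setminus X)$ does not work: this is trivial
on finite sets, but not on their union $\omega$. We repair it in three steps.
\begin{enumerate}
\item[\emph{Step 1.}] Embed $\omega$ into a large set in all possible ways, and
  define an ideal of null sets of embeddings.
\item[\emph{Step 2.}] Form the product of the resulting functors and divide by
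  the null sets. This enforces continuity.
\item[\emph{Step 3.}] Show that Proposition~\ref{prop:compatible} survives the
  quotient.
\end{enumerate}

\subsection{Null sets}

Let $\kappa = (2^\theta)^+$, and let $S$ be the set of injective functions
$s : \omega \to \kappa$. By a \emph{partition} we mean a partition of $\kappa$
into at most $2^\theta$ blocks. Since $(2^\theta)^\theta = 2^\theta$, every small
family of partitions has a common refinement.

\begin{defi}
  A sequence $s \in S$ \emph{settles in} a partition if one block contains all
  but finitely many values of $s$. A \emph{test} is a function $\sigma$ that
  assigns a partition to every finite sequence of elements of $\kappa$. We say
  that $s$ \emph{passes} $\sigma$ if it settles in $\sigma(s \res n)$ for every
  $n \in \omega$. A set $A \subseteq S$ is \emph{null} if there is a test that no
  member of $A$ passes. ``Almost all'' means ``all outside a null set''.
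\end{defi}

Subsets of null sets are clearly null. The last item below resembles the
normality of the club filter~\cite[Chapter~8]{Jec03}, and it is the reason for
letting tests depend on initial segments.

\begin{lem}\label{lem:null}\hfill
  \begin{enumerate}
  \item The union of a small family of null sets is null.
  \item The set $S$ is not null.
  \item For each partition, almost all $s$ settle in it.
  \item Let $A \subseteq S$ and let $\Delta \subseteq \omega$ be finite. If
    $\{s \in A \mid s \res \Delta = r\}$ is null for every
    $r : \Delta \to \kappa$, then $A$ is null.
  \end{enumerate}
\end{lem}
\begin{proof}
  A sequence that settles in a partition also settles in every coarser one. So
  (1) follows by taking the common refinement of the witnessing tests at each
  argument. For (3), use a constant test.

  For (2), let $\sigma$ be a test. We construct $s$ together with sets
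  $\kappa = W_0 \supseteq W_1 \supseteq \cdots$ of cardinality $\kappa$. Suppose
  that $s \res n$ and $W_n$ are given. Since $\kappa$ is regular and exceeds
  $2^\theta$, some block of $\sigma(s \res n)$ meets $W_n$ in a set $W_{n+1}$ of
  cardinality $\kappa$. Choose $s(n) \in W_{n+1}$ different from the earlier
  values. Then $s(m) \in W_{n+1}$ for all $m \geq n$, so $s$ passes $\sigma$.

  For (4), let $\sigma_r$ witness that $\{s \in A \mid s \res \Delta = r\}$ is
  null. If $w$ is a sequence of length $m$ and
  $\Delta \subseteq \{0,\ldots,m-1\}$, let $\sigma(w)$ be a common refinement of
  the partitions $\sigma_{w \res \Delta}(w \res n)$ for $n \leq m$. On shorter
  sequences define $\sigma$ arbitrarily. Any $s$ that passes $\sigma$ also passes
  $\sigma_{s \res \Delta}$, and hence lies outside $A$.
\end{proof}

\subsection{The lifted functor}

Let $K$ be the disjoint union of $S$ and $\kappa$. For $X \subseteq K$ and
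$s \in S$, put
\[
  \Gamma_s(X) = \{ n \in \omega \mid s(n) \notin X \}.
\]
This set depends only on $s$ and $X \cap \kappa$, and
$\Gamma_s(X \cap Y) = \Gamma_s(X) \cup \Gamma_s(Y)$. In the next definition
$X \cap S$ selects the coordinates, while $X \cap \kappa$ determines the
equations imposed at each of them.

\begin{defi}
  A \emph{section over $X \subseteq K$} is a function $e$ with domain $X \cap S$
  such that $e(s) \in \T\Gamma_s(X)$ for all $s$. Let $\E X$ be the set of
  sections over $X$, where two sections are identified if they agree for almost
  all $s \in X \cap S$. For $Y \subseteq X$ define the \emph{restriction}
  $\E X \to \E Y$ by
  \[
    (e|Y)(s) = e(s)|\Gamma_s(Y) \qquad (s \in Y \cap S).
  \]
\end{defi}

This makes $\E$ a presheaf on the frame of subsets of $K$. Term operations are
defined on $\E X$ pointwise, and they commute with restriction. Functional
elements are defined as before. Then \eqref{eq:beta} holds in $\E X$, and all
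elements are functional if $\tau = \beta\eta$.

\begin{exa}\label{exa:ends}
  If $X$ is finite, then every $\Gamma_s(X)$ is infinite because $s$ is
  injective. Hence $\E X$ is a singleton. At the other extreme,
  $\Gamma_s(K) = \emptyset$ for all $s$. So each $t \in \T\emptyset$ gives a
  constant section $\bar t \in \E K$, and $t \mapsto \bar t$ is injective by
  Lemma~\ref{lem:null}(2).
\end{exa}

The quotient has the intended effect.

\begin{prop}\label{prop:glue}
  Let $\mathcal X$ be a small directed family of subsets of $K$ with union $X$.
  Suppose that $e_Y \in \E Y$, for $Y \in \mathcal X$, satisfy $e_Z|Y = e_Y$
  whenever $Y \subseteq Z$. Then there is a unique $e \in \E X$ with $e|Y = e_Y$
  for all $Y \in \mathcal X$.
\end{prop}
\begin{proof}
  Put two elements of $\kappa$ in the same block if they belong to the same
  members of $\mathcal X$. There are at most $2^\theta$ blocks. Suppose that
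  $s \in X \cap S$ settles in this partition, with all but finitely many values
  in the block $B$. We claim that there is $Y_s \in \mathcal X$ with $s \in Y_s$
  such that
  \begin{equation}\label{eq:stable}
    \T\Gamma_s(X) \to \T\Gamma_s(Z) \text{ is bijective for all }
    Z \in \mathcal X \text{ with } Z \supseteq Y_s.
  \end{equation}
  If $B$ is disjoint from $X$, then $\Gamma_s(X)$ and all $\Gamma_s(Z)$ are
  infinite, and any member of $\mathcal X$ containing $s$ will do. Otherwise
  $B \subseteq Y$ for some $Y \in \mathcal X$, so $\Gamma_s(Y)$ is finite. By
  directedness, some $Y_s \supseteq Y$ in $\mathcal X$ contains $s$ and the
  finitely many $s(n)$ with $n \in \Gamma_s(Y) \setminus \Gamma_s(X)$. Then
  $\Gamma_s(Z) = \Gamma_s(X)$ for all $Z \supseteq Y_s$ in $\mathcal X$, which
  proves the claim.

  Now choose representatives of the $e_Y$. By items (1) and (3) of
  Lemma~\ref{lem:null}, almost every $s \in X \cap S$ settles in the partition
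  and satisfies $e_Z(s)|\Gamma_s(Y) = e_Y(s)$ for all $Y \subseteq Z$ in
  $\mathcal X$ with $s \in Y$. For such $s$, let $e(s)$ be the unique preimage of
  $e_{Y_s}(s)$ in $\T\Gamma_s(X)$. Define $e$ arbitrarily elsewhere.

  For $s$ as above and $Z \supseteq Y_s$, the map
  $\T\Gamma_s(Z) \to \T\Gamma_s(Y_s)$ is bijective by~\eqref{eq:stable}, so
  $e(s)|\Gamma_s(Z) = e_Z(s)$. Every $Y \in \mathcal X$ is contained in such a
  $Z$, hence $e(s)|\Gamma_s(Y) = e_Y(s)$ whenever $s \in Y$. This shows
  $e|Y = e_Y$.

  If $e'$ is another solution, then by Lemma~\ref{lem:null}(1) almost every
  $s \in X \cap S$ satisfies $e(s)|\Gamma_s(Y) = e'(s)|\Gamma_s(Y)$ for all
  $Y \in \mathcal X$ containing $s$. Taking $Y = Y_s$ gives $e(s) = e'(s)$.
\end{proof}

\subsection{Natural transformations}

\begin{defi}
  A \emph{natural transformation over $X \subseteq K$} is a family of functions
  $f_Y : \E Y \to \E Y$, for $Y \subseteq X$, such that $f_Y(v)|Z = f_Z(v|Z)$
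  whenever $Z \subseteq Y$.
\end{defi}

\begin{prop}\label{prop:natural}
  For every natural transformation $f$ over $X$ there is a unique functional
  $e \in \E X$ such that $f_Y(v) = (e|Y) \cdot v$ for all $Y \subseteq X$ and
  $v \in \E Y$.
\end{prop}
\begin{proof}
  We extract from $f$ a compatible family at almost every coordinate. For finite
  $\Delta \subseteq \omega$ and $r : \Delta \to \kappa$, put
  \begin{align*}
    S_\Delta &= \{ s \in X \cap S \mid \Gamma_s(X) \subseteq \Delta \}, \\
    X_r &= \{ s \in S_\Delta \mid s \res \Delta = r \}
           \cup \big( (X \cap \kappa) \setminus \ran r \big).
  \end{align*}
  If $s \in X_r \cap S$, then injectivity of $s$ gives
  $\Gamma_s(X_r) = \Gamma_s(X) \cup \Delta = \Delta$. So every $u \in \T\Delta$
  defines a constant section $\bar u$ over $X_r$. For each $r$ and $u$, fix a
  representative of $f_{X_r}(\bar u)$. For $s \in S_\Delta$ define
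  \[
    \phi^s_\Delta : \T\Delta \to \T\Delta :
    u \mapsto f_{X_r}(\bar u)(s), \qquad\text{where } r = s \res \Delta.
  \]

  \medskip\noindent
  \emph{Compatibility.}
  Fix finite sets $\Delta \subseteq \Delta'$ and $u \in \T\Delta$. Given
  $r' : \Delta' \to \kappa$, let $r = r' \res \Delta$ and $Z = X_r \cap X_{r'}$.
  Then $Z \cap S = \{ s \in S_\Delta \mid s \res \Delta' = r' \}$, and
  $\Gamma_s(Z) = \Delta'$ for $s$ in this set. The constant sections $\bar u$
  over $X_r$ and $\overline{u|\Delta'}$ over $X_{r'}$ have the same restriction
  to $Z$. By naturality, so do their images under $f$. Therefore
  \begin{equation}\label{eq:comp}
    \phi^s_\Delta(u)|\Delta' = \phi^s_{\Delta'}(u|\Delta')
  \end{equation}
  for almost all $s \in Z \cap S$. As $r'$ was arbitrary,
  Lemma~\ref{lem:null}(4) gives~\eqref{eq:comp} for almost all $s \in S_\Delta$.

  There are only countably many triples $(\Delta,\Delta',u)$. So for almost all
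  $s \in X \cap S$ with $\Gamma_s(X)$ finite, $\phi^s$ is a compatible family
  over $\Gamma_s(X)$. For these $s$, let $e(s)$ be the functional element given
  by Proposition~\ref{prop:compatible}. For the other $s \in X \cap S$, let
  $e(s)$ be any functional element. This defines a functional $e \in \E X$.

  \medskip\noindent
  \emph{The element $e$ represents $f$.}
  Let $Y \subseteq X$, let $v$ be a section over $Y$, and let $w$ be a
  representative of $f_Y(v)$. Fix a finite $\Delta$ and $u \in \T\Delta$, and put
  \[
    A = \{ s \in Y \cap S \mid \Gamma_s(Y) = \Delta \text{ and } v(s) = u \}.
  \]
  Since $\Gamma_s(X) \subseteq \Gamma_s(Y)$, we have $A \subseteq S_\Delta$. Given
  $r : \Delta \to \kappa$, consider
  \[
    Z = \{ s \in A \mid s \res \Delta = r \} \cup (Y \cap X_r \cap \kappa).
  \]
  Then $Z \subseteq Y \cap X_r$, and $\Gamma_s(Z) = \Delta$ for $s \in Z \cap S$.
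  The sections $v$ over $Y$ and $\bar u$ over $X_r$ have the same restriction to
  $Z$. Naturality gives $w(s) = \phi^s_\Delta(u)$ for almost all
  $s \in Z \cap S$. By Lemma~\ref{lem:null}(4) this holds for almost all
  $s \in A$, and so
  \[
    w(s) = \big(e(s)|\Gamma_s(Y)\big) \cdot v(s)
  \]
  for almost all $s \in A$. The countably many sets $A$ cover those
  $s \in Y \cap S$ for which $\Gamma_s(Y)$ is finite. For the remaining $s$ the
  equation is trivial. Hence $f_Y(v) = (e|Y) \cdot v$.

  \medskip\noindent
  \emph{Uniqueness.}
  Suppose that $e'$ is functional and also represents $f$. Evaluating at the
  sections $\bar u$ over $X_r$ and using Lemma~\ref{lem:null}(4), we find for
  each $\Delta$ and $u$ that $(e'(s)|\Delta) \cdot u = \phi^s_\Delta(u)$ for
  almost all $s \in S_\Delta$. Outside a single null set this holds for all
  $\Delta$ and $u$ with $s \in S_\Delta$, and $e'(s)$ is functional. The
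  uniqueness in Proposition~\ref{prop:compatible} gives $e'(s) = e(s)$ for almost
  all $s$ with $\Gamma_s(X)$ finite. When $\Gamma_s(X)$ is infinite there is
  nothing to prove.
\end{proof}

\section{A lax model construction}\label{sec:lax}

We now collect the elements of $\E$ into one poset.
Proposition~\ref{prop:glue} will supply its joins, and
Proposition~\ref{prop:natural} its abstraction map.

\subsection{Extents and application}

\begin{defi}
  Let $L$ be the set of pairs $(X,e)$ with $X \subseteq K$ and $e \in \E X$,
  ordered by
  \[
    (Y,v) \leq (X,e) \quad\text{iff}\quad Y \subseteq X \text{ and } v = e|Y.
  \]
  The \emph{extent} of $l = (X,e)$ is $\ext{l} = X$. For $Y \subseteq X$ we write
  $l|Y = (Y,e|Y)$. \emph{Application} is given by
  \[
    (X,e) \cdot (Y,v) = \big(Z, (e|Z) \cdot (v|Z)\big),
    \qquad\text{where } Z = X \cap Y.
  \]
\end{defi}

Note that $l|Y$ is the only element below $l$ with extent $Y$. In particular,
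elements of extent $K$ are maximal. By Example~\ref{exa:ends}, for each $k \in K$
there is exactly one element $\hat k$ of extent $\{k\}$, and therefore
\begin{equation}\label{eq:atom}
  \hat k \leq l \quad\text{iff}\quad k \in \ext{l}.
\end{equation}

\begin{lem}\label{lem:L}
  The poset $L$ is a $\theta$-cpo. An upper bound $l$ of a small directed set
  $A \subseteq L$ is its join if and only if
  $\ext{l} = \bigcup_{m \in A} \ext{m}$. Application is continuous.
\end{lem}
\begin{proof}
  The unique element of empty extent is least. Let $A$ be small and directed, and
  let $X$ be the union of the extents of its members. If $m,m' \in A$ and
  $\ext{m} \subseteq \ext{m'}$, then $m \leq m'$, since both are restrictions of
  a common upper bound. So by Proposition~\ref{prop:glue} the set $A$ has exactly
  one upper bound $l_0$ of extent $X$. If $l$ is any upper bound, then so is
  $l|X$, and hence $l_0 = l|X \leq l$. This proves the first two statements.
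  Application is monotone and $\ext{l \cdot m} = \ext{l} \cap \ext{m}$, so its
  continuity follows from the description of joins.
\end{proof}

We write $\app : L \to [L \to L]$ for the transpose of application.

\subsection{Abstraction}

\begin{defi}
  For $f \in [L \to L]$, put
  $\Box f = \{ k \in K \mid k \in \ext{f(\hat k)} \}$.
\end{defi}

By Lemma~\ref{lem:L}, the operator $\Box$ sends small directed joins to unions.
Although it inspects only the values $f(\hat k)$, it constrains all other
values as well. Indeed, if $k \in \ext{l} \cap \Box f$, then~\eqref{eq:atom} and
monotonicity give $\hat k \leq f(\hat k) \leq f(l)$. Thus
\[
  \ext{l} \cap \Box f \subseteq \ext{f(l)}.
\]
Minimal upper bounds constrain functions in a similar way in the theory of
L-domains~\cite{Jun89}.

For $Y \subseteq \Box f$ we can therefore define $f_Y : \E Y \to \E Y$ by
\[
  (Y,f_Y(v)) = f(Y,v)|Y.
\]
If $Z \subseteq Y$, then $f(Z,v|Z) \leq f(Y,v)$, and so $f_Z(v|Z) = f_Y(v)|Z$.
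Hence $(f_Y)_Y$ is a natural transformation over $\Box f$.

\begin{defi}
  Let $\lam(f) = (\Box f, e_f)$, where $e_f \in \E(\Box f)$ is the functional
  element that represents $(f_Y)_Y$ according to Proposition~\ref{prop:natural}.
\end{defi}

\begin{lem}\label{lem:adjoint}
  If $e \in \E X$ is functional and $f \in [L \to L]$, then
  \[
    (X,e) \leq \lam(f) \quad\text{iff}\quad \app(X,e) \leq f.
  \]
\end{lem}
\begin{proof}
  Suppose that $(X,e) \leq \lam(f)$ and let $l \in L$. Put $Y = X \cap \ext{l}$
  and $l|Y = (Y,v)$. Then
  \[
    (X,e) \cdot l = \big(Y, (e_f|Y) \cdot v\big) = f(l|Y)|Y \leq f(l).
  \]

  Conversely, suppose that $\app(X,e) \leq f$. For $k \in X$ we have
  $\hat k = (X,e) \cdot \hat k \leq f(\hat k)$, so $X \subseteq \Box f$. For
  $Y \subseteq X$ and $v \in \E Y$ we have $(Y,(e|Y) \cdot v) \leq f(Y,v)$, so
  $f_Y(v) = (e|Y) \cdot v$. Thus $e$ and $e_f|X$ are functional and represent the
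  same natural transformation over $X$. By Proposition~\ref{prop:natural} they
  are equal.
\end{proof}

\begin{prop}\label{prop:lax}
  The triple $(L,\app,\lam)$ is a lax model. It is extensional if
  $\tau = \beta\eta$.
\end{prop}
\begin{proof}
  Lemma~\ref{lem:adjoint} with $(X,e) = \lam(f)$ gives $\app(\lam(f)) \leq f$. If
  $f \leq g$, it follows that $\app(\lam(f)) \leq g$, and the same lemma gives
  $\lam(f) \leq \lam(g)$. So $\lam$ is monotone. Since
  $\ext{\lam(f)} = \Box f$ and $\Box$ sends small directed joins to unions,
  $\lam$ is continuous by Lemma~\ref{lem:L}.

  If $\tau = \beta\eta$, then all elements of $\E X$ are functional, so
  $l \leq \lam(\app(l))$ for every $l$. Moreover $\Box\app(l) = \ext{l}$. The two
  sides thus have the same extent, and hence coincide.
\end{proof}

\begin{lem}[Truth lemma]\label{lem:truth}
  Let $M$ be a pure term with free variables among $x_1,\ldots,x_n$. Let
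  $u_1,\ldots,u_n \in \E X$, and let $\rho$ be an environment with
  $(X,u_i) \leq \rho(x_i)$ for $1 \leq i \leq n$. Then
  \[
    (X,M(\vec u)) \leq \sem{M}^L_\rho.
  \]
\end{lem}
\begin{proof}
  We use induction on $M$, for all $X$, $\vec u$ and $\rho$ at once. For
  variables the claim is the hypothesis, and for applications it follows from
  monotonicity. Let $M = \lambda y.N$, with $y$ distinct from the $x_i$, and put
  $f(l) = \sem{N}^L_{\rho[y:=l]}$. Given $l \in L$, write $Y = X \cap \ext{l}$
  and $l|Y = (Y,v)$. Then
  \begin{align*}
    (X,M(\vec u)) \cdot l
      &= \big(Y, N(u_1|Y,\ldots,u_n|Y,v)\big) &&\text{(By~\eqref{eq:beta})} \\
      &\leq f(l). &&\text{(Induction)}
  \end{align*}
  Since $M(\vec u)$ is functional, Lemma~\ref{lem:adjoint} yields
  $(X,M(\vec u)) \leq \lam(f) = \sem{M}^L_\rho$.
\end{proof}

\section{Reflexive objects and completeness}\label{sec:complete}

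It remains to represent all continuous functions exactly, while keeping the
information in the truth lemma. We use an inverse limit whose first stage
carries syntactic data, as in~\cite{DHP95}.

\subsection{From lax models to reflexive objects}

\begin{prop}\label{prop:reflexive}
  For every lax model $L$ there are a reflexive $\theta$-cpo $D$ and a projection
  pair $(\iota,\pi) : L \lhd D$ such that
  \begin{equation}\label{eq:transfer}
    \pi(d) \cdot \pi(d') \leq \pi(d \cdot d') \qquad\text{and}\qquad
    \pi(\lam_D(g)) = \lam(\pi g \iota)
  \end{equation}
  for all $d,d' \in D$ and $g \in [D \to D]$. If $L$ is extensional, then $D$ can
  be chosen extensional.
\end{prop}
\begin{proof}
  Let $\cat{C}$ be the category whose objects are $\theta$-cpos $A$ equipped with
  a projection pair $(\iota_A,\pi_A) : L \lhd A$. Its morphisms are the
  projection pairs $(i,p) : A \lhd B$ with $i\iota_A = \iota_B$ and
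  $\pi_A p = \pi_B$. These equations imply $p\iota_B = \iota_A$ and
  $\pi_B i = \pi_A$. For $l \in L$ put $l^A = \iota_A \circ \app(l) \circ \pi_A$.
  For every morphism $(i,p)$ and every $g \in [A \to A]$ we have
  \begin{equation}\label{eq:lA}
    i\, l^A p = l^B, \qquad p\, l^B i = l^A, \qquad
    \big(\lam(\pi_A g \iota_A)\big)^A \leq \iota_A \pi_A g \iota_A \pi_A \leq g.
  \end{equation}

  \medskip\noindent
  \emph{An endofunctor on $\cat{C}$.}
  If $L$ is extensional, define
  \[
    \F A = [A \to A], \qquad \iota_{\F A}(l) = l^A, \qquad
    \pi_{\F A}(g) = \lam(\pi_A g \iota_A).
  \]
  This is a projection pair by extensionality and~\eqref{eq:lA}. If $L$ is not
  extensional, define instead
  \[
    \F A = \{ (l,g) \in L \times [A \to A] \mid l^A \leq g \}, \qquad
    \iota_{\F A}(l) = (l,l^A), \qquad \pi_{\F A}(l,g) = l.
  \]
  This set is closed under small directed joins and has least element
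  $(\bot,\bot^A)$, and the two maps again form a projection pair. In both cases,
  let $\F(i,p)$ act on functions by $g \mapsto igp$ and $h \mapsto phi$, leaving
  the coordinate in $L$ unchanged if there is one. By~\eqref{eq:lA} and the
  equation $\pi_A p h i \iota_A = \pi_B h \iota_B$, this is a morphism
  $\F A \to \F B$ of $\cat{C}$. The assignment is clearly functorial.

  \medskip\noindent
  \emph{The limit.}
  Let $D_0 = L$, with the identity pair, and $D_{n+1} = \F D_n$. Put
  $(i_0,p_0) = (\iota_{D_1},\pi_{D_1})$ and $(i_{n+1},p_{n+1}) = \F(i_n,p_n)$.
  Take $D$ and $(\iota_n,\pi_n)$ from Fact~\ref{fact:limit}. With
  $(\iota,\pi) = (\iota_0,\pi_0)$, the cpo $D$ is an object of $\cat{C}$ and
  each $(\iota_n,\pi_n)$ is a morphism. Write
  $(j_n,q_n) = \F(\iota_n,\pi_n) : D_{n+1} \lhd \F D$. The map $j_n q_n$ sends a
  function $g$ to $\iota_n\pi_n g \iota_n\pi_n$ and fixes the coordinate in $L$,
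  so $\bigvee_n j_n q_n = \id$. Since $j_{n+1} i_{n+1} = j_n$ and
  $p_{n+1} q_{n+1} = q_n$, the sequences in
  \[
    \unfold = \bigvee_n j_n \pi_{n+1} : D \to \F D, \qquad
    \fold = \bigvee_n \iota_{n+1} q_n : \F D \to D
  \]
  are increasing. By continuity of composition,
  \[
    \unfold \circ \fold = \bigvee_n j_n q_n = \id, \qquad
    \fold \circ \unfold = \bigvee_n \iota_{n+1}\pi_{n+1} = \id.
  \]
  Also $\pi \iota_{n+1} q_n = \pi_{D_{n+1}} q_n = \pi_{\F D}$ for all $n$, so
  $\pi \circ \fold = \pi_{\F D}$.

  \medskip\noindent
  \emph{Application and abstraction.}
  In the extensional case, take $\app_D = \unfold$ and $\lam_D = \fold$. In the
  other case, let $\app_D(d)$ be the second coordinate of $\unfold(d)$, and put
  \[
    \lam_D(g) = \fold\big(\lam(\pi g \iota), g\big).
  \]
  The pair on the right lies in $\F D$ by~\eqref{eq:lA}. In both cases the maps
  are continuous and $\app_D \circ \lam_D = \id$. The second part
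  of~\eqref{eq:transfer} follows from $\pi \circ \fold = \pi_{\F D}$. Finally,
  \[
    \unfold(d) \geq \iota_{\F D}\pi_{\F D}(\unfold(d)) = \iota_{\F D}(\pi(d)),
  \]
  so $\app_D(d) \geq \pi(d)^D$. Evaluating at $d'$ and applying $\pi$ gives the
  first part of~\eqref{eq:transfer}.
\end{proof}

\begin{lem}\label{lem:transfer}
  In the situation of Proposition~\ref{prop:reflexive}, every pure term $M$ and
  every environment $\rho$ in $D$ satisfy
  $\sem{M}^L_{\pi\rho} \leq \pi(\sem{M}^D_\rho)$.
\end{lem}
\begin{proof}
  We use induction on $M$. Variables are immediate, and applications follow from
  the first part of~\eqref{eq:transfer}. For abstractions, the second part and
  $\pi\iota = \id$ give
  \[
    \pi\big(\sem{\lambda y.N}^D_\rho\big)
      = \lam\big(l \mapsto \pi(\sem{N}^D_{\rho[y:=\iota(l)]})\big)
      \geq \lam\big(l \mapsto \sem{N}^L_{(\pi\rho)[y:=l]}\big)
      = \sem{\lambda y.N}^L_{\pi\rho}. \qedhere
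  \]
\end{proof}

\subsection{Completeness}

Lemmas~\ref{lem:truth} and~\ref{lem:transfer} give only lower bounds. These
suffice, because at extent $K$ the bounds are maximal elements.

\begin{thm}\label{thm:main}
  Let $\theta$ be an infinite cardinal and $\tau \in \{\beta,\beta\eta\}$. There
  are a reflexive $\theta$-cpo $D$, which is extensional if $\tau = \beta\eta$,
  and an environment $\rho$ in $D$ such that the following are equivalent for all
  pure terms $M$ and $N$:
  \begin{enumerate}
  \item $M =_\tau N$;
  \item $M = N$ belongs to the theory of $D$;
  \item $\sem{M}_\rho$ and $\sem{N}_\rho$ have a common upper bound in $D$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Apply Proposition~\ref{prop:reflexive} to the lax model of
  Proposition~\ref{prop:lax}. List the variables as $x_1,x_2,\ldots$ and put
  $\rho(x_i) = \iota(K,\bar a_i)$, where $a_i \in \T\emptyset$ is the $i$-th
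  parameter. Soundness shows that (1) implies (2), and (2) clearly implies (3).

  By Lemmas~\ref{lem:truth} and~\ref{lem:transfer}, every pure term $M$ satisfies
  \[
    \big(K,\overline{M(\vec a)}\big) \leq \sem{M}^L_{\pi\rho}
      \leq \pi\big(\sem{M}^D_\rho\big).
  \]
  Suppose that $d$ is an upper bound as in (3). Then $(K,\overline{M(\vec a)})$
  and $(K,\overline{N(\vec a)})$ lie below $\pi(d)$. Both are maximal, so they
  are equal. By Example~\ref{exa:ends} we have $M(\vec a) = N(\vec a)$ in
  $\T\emptyset$. Replacing the constants in a derivation of this equation by
  fresh variables, and then renaming, gives $M =_\tau N$.
\end{proof}

The case $\theta = \omega$ answers the question from the introduction.

\begin{cor}\label{cor:omega}
  There is a pointed $\omega$-cpo, isomorphic to the space of all its
  $\omega$-continuous self-maps, whose theory is $\lambda\beta\eta$. There is a
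  pointed $\omega$-cpo, having that space as a retract, whose theory is
  $\lambda\beta$.
\end{cor}

In particular, the least theory of an extensional reflexive $\omega$-cpo is
$\lambda\beta\eta$. By item (3) of the theorem, the inequalities between terms
that hold in our models are just the conversions. So even their order theories
are recursively enumerable, which never happens for extensional reflexive Scott
domains~\cite{CS09}.

A \emph{positive universal sentence} has the form $\forall\vec x\,\psi$, where
$\psi$ is built from equations between pure terms by conjunction and disjunction.
The next result shows that completeness for these sentences, obtained
in~\cite{HP09} for a wider class of models, already holds for one reflexive
object.

\begin{cor}
  Let $D$ be as in Theorem~\ref{thm:main}. If $\tau = \beta$, a positive universal
  sentence holds in $D$ if and only if it holds in all $\lambda$-models. If
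  $\tau = \beta\eta$, the same is true with extensional $\lambda$-models.
\end{cor}
\begin{proof}
  Suppose that $\forall\vec x\,\psi$ holds in $D$. Evaluating at $\rho$ shows
  that $\psi$ is true when each equation is read as $\tau$-convertibility.
  Convertible terms are equal in every model of $\lambda\tau$ under every
  environment. Since $\psi$ is positive, the sentence holds in all these models.
  The converse holds because $D$ is one of them.
\end{proof}

\begin{rem}\label{rem:scope}
  The elements of $L$ with finite extent form a directed set, which is not small.
  Its upper bounds are the elements of extent $K$, and these form an infinite
  antichain. So this set has no join. If its image under $\iota$ had a join in
  $D$, then $\pi$ would send it to a join in $L$. Hence $D$ is not directed
  complete. The same argument applies to the two elements of extent $S$ and
  $\kappa$, so $D$ also has bounded pairs without a join. Thus there is no
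  conflict with the negative results of~\cite{BS08,BMS09,CS09}.
\end{rem}

\section{Conclusion}

We have shown that reflexive $\omega$-cpos are complete for $\beta$-conversion,
that the extensional ones are complete for $\beta\eta$-conversion, and that both
statements persist when continuity is required up to any fixed cardinality. The
construction suggests several further questions.

\begin{description}
\item[Other theories]
  Some consistent sets of equations hold in no nontrivial pointed ordered
  model~\cite{CS13}, so not every $\lambda$-theory is the theory of a reflexive
  $\omega$-cpo. Which recursively enumerable theories are?
\item[Small models]
  Our models are large, since they contain a copy of the subsets of $S$ and
  iterated function spaces over it. Can the models of
  Corollary~\ref{cor:omega} be chosen of cardinality $2^{\aleph_0}$?
\item[Recursive types]
  Section~\ref{sec:lift} uses little about the term algebras beyond countability
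  and Proposition~\ref{prop:compatible}. It would be worth finding out whether
  the same lifting gives completeness theorems for typed calculi with recursive
  types, or for call-by-value calculi.
\end{description}

\end{document}
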